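\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Id}{\mathrm{Id}}
\title[The index of genus zero minimal surfaces]
{The index of a parabolic genus zero minimal surface is the rank of its Gauss kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
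\begin{abstract}
We compute the Morse index of every parabolic minimal surface of genus
zero in $\R^n$: it is the rank of an explicit kernel built from the Gauss
map. This yields a classification of such surfaces of index one in every
codimension. For punctured projective planes of finite total curvature, the
index is the number of negative eigenvalues of an explicit Hermitian matrix.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1985 Fischer-Colbrie~\cite{FC} proved that a complete oriented minimal
surface in $\R^3$ has finite Morse index exactly when its total curvature
is finite (see also Gulliver~\cite{Gulliver}). She showed that the index is
then determined by the Gauss map, and asked for an explicit relation
between the two. In this article we give such a relation for surfaces of
genus zero in Euclidean space of any dimension, and we use it to find those
of index one.

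A good deal is known in $\R^3$. By work of Cheng--Tysk~\cite{CT} and
L\'opez--Ros~\cite{LR}, the only complete oriented minimal immersions of
index one are the catenoid and Enneper's surface. Chodosh and
Maximo~\cite{CM} ruled out index two. For a complete surface of genus zero
and total curvature $-2\pi d$, Ejiri--Kotani~\cite{EK} and
Montiel--Ros~\cite{MR} proved that the index is at most $d-1$, with equality
in the generic case, and Ejiri~\cite{Ejiri} expressed the defect in terms
of the nullity (see also~\cite{Karpukhin}).

In higher codimension, finite total curvature still implies finite
index~\cite{Nayatani}, and Ejiri and Micallef~\cite[Theorem~1.2]{EM} proved
an upper bound which equals $2d-2$ in genus zero. The classification results
concern index zero. Micallef~\cite[Theorem~IV]{Micallef} showed that a
complete oriented stable minimal surface of genus zero and finite total
curvature in $\R^n$ is a complex curve. Recently Sagman and
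Thalmaier~\cite{ST} extended this to all minimal immersions of $\C$ and to
further genus zero surfaces of infinite total curvature; see
\cite{LW,Four} for related holomorphicity theorems. To our knowledge, neither
a formula for the index nor a description of the surfaces of index one has
been available for any $n\ge4$, even in genus zero.

We work in the following setting. Let $M$ be a parabolic Riemann surface of
genus zero and let $F:M\to\R^n$ be a conformal minimal immersion.
Parabolicity holds, for instance, if $F$ is complete and has finite total
curvature or quadratic area growth. By Koebe's theorem we may regard $M$ as
a domain in $\C$. We write $u\cdot v=\sum_j u_jv_j$ for the complex
\emph{bilinear} product on $\C^n$, and call a subspace \emph{isotropic} if
this product vanishes on it. The map $\Phi=F_z$ is holomorphic, has no
zeros, and satisfies $\Phi\cdot\Phi=0$. Its projective class is the Gauss
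map. The second variation of area along a compactly supported normal field
$s$ is
\begin{equation}\label{eq:Q}
 Q(s)=\int_M\bigl(|(ds)^\perp|^2-|(ds)^\top|^2\bigr)\,dx\,dy,
\end{equation}
and the index $I\in\{0,1,\dots,\infty\}$ is the supremum of the dimensions
of the spaces of such fields on which $Q$ is negative definite.

Since $\Phi\cdot\Phi=0$ and $\Phi\cdot\Phi'=0$, the symmetric function
\begin{equation}\label{eq:K}
 \KK(z,w)=\frac{\Phi(z)\cdot\Phi(w)}{(z-w)^2}
\end{equation}
is holomorphic on $M\times M$. We call it the \emph{Gauss kernel}. Its
\emph{rank} is the dimension of the complex vector space spanned by the
functions $\KK(\,\cdot\,,w)$, $w\in M$.

\begin{theorem}\label{thm:rank}
For every conformal minimal immersion of a parabolic Riemann surface of
genus zero in $\R^n$,
\begin{equation}\label{eq:rank}
 I=\rank\KK .
\end{equation}
\end{theorem}

Suppose now that $F$ is complete and has finite total curvature. By
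Chern--Osserman~\cite{CO}, $M$ is a finitely punctured sphere, and
$\Phi\,dz$ has a pole of order at least two at each puncture. Thus $\Phi$ is
a rational function times a $\C^n$-valued polynomial $\Psi$ without zeros,
and the total curvature is $-2\pi d$ with $d=\deg\Psi$. The normal bundle
and the form $Q$ extend over the punctures. As in~\cite{EM}, the nullity $N$
is the dimension of the space of Jacobi fields that extend smoothly.

\begin{corollary}\label{cor:finite}
If $F$ is complete, has genus zero and has total curvature $-2\pi d<0$, then
$I$ is the rank of the symmetric matrix $(b_{jk})$ defined by
\[
 \frac{\Psi(z)\cdot\Psi(w)}{(z-w)^2}=\sum_{j,k=0}^{d-2}b_{jk}z^jw^k .
\]
Moreover,
\begin{equation}\label{eq:nullity}
 I\le d-1\qquad\text{and}\qquad 2I+N=2d+n-2 .
\end{equation}
\end{corollary}

\begin{remark}[Sharpness]
The inequality in~\eqref{eq:nullity} halves the bound of~\cite{EM}, and it is
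attained in $\R^4$ for every $d\ge2$. Indeed, on $M=\C$ take
$\Phi=\bigl(1-z^d,\,i(1+z^d),\,z+z^{d-1},\,i(z-z^{d-1})\bigr)$. Then
$\KK=-2(z^{d-1}-w^{d-1})/(z-w)$ has rank $d-1$.
\end{remark}

We turn to classification. Set
\[
 c(z)=\bigl(1-z^2,\ i(1+z^2),\ 2z\bigr).
\]
The multiples $p\,c$, with $p$ holomorphic, are the Weierstrass data of the
(possibly branched and multivalued) minimal surfaces in $\R^3$ with Gauss
map $z$. Part~(i) of the next theorem says that the index is the least
number of such surfaces that must be appended to $F$ in order to obtain a
complex curve.

\begin{theorem}\label{thm:structure}
Let $F$ be as in Theorem~\ref{thm:rank}.
\begin{enumerate}
\item[(i)] For an integer $k\ge0$, one has $I\le k$ if and only if there are
holomorphic functions $p_1,\dots,p_k$ on $M$ such that the values of
$(\Phi,p_1c,\dots,p_kc)$ span an isotropic subspace of $\C^{n+3k}$.
\item[(ii)] There is an orthogonal splitting $\R^n=E_0\oplus E_1$, with
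$F=F_0+F_1$ accordingly, such that $F_1$ is holomorphic for an orthogonal
complex structure on $E_1$, and $F_0(M)$ lies in an affine subspace of
dimension at most $6I$.
\item[(iii)] One has $I=1$ if and only if there is an orthogonal splitting
with $F_1$ holomorphic and
\[
 \partial_zF_0=p\,Ac,
\]
where $p\not\equiv0$ is holomorphic and $A$ is a constant $n\times3$ matrix
with columns in $E_0\otimes\C$ and $A^TA=\Id$.
\end{enumerate}
\end{theorem}

For $I=0$, part~(ii) gives Micallef's conclusion on every parabolic surface
of genus zero. In $\R^4$ a surface of index one has no room for the complex
factor, and the list becomes explicit.

\begin{corollary}\label{cor:four}
Let $F:M\to\R^4$ be a complete parabolic minimal immersion of genus zero.
The following are equivalent.
\begin{enumerate}
\item[(a)] $F$ has Morse index one.
\item[(b)] $F$ has total curvature $-4\pi$ and is not holomorphic for any
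orthogonal complex structure on $\R^4$.
\item[(c)] Up to a translation and a M\"obius change of parameter,
$F=\re(B\Gamma)$. Here $B$ is a complex $4\times3$ matrix such that $B^TB$
is a nonzero multiple of the identity, and either
\[
 M=\C,\qquad
 \Gamma=\bigl(z-\tfrac13z^3,\ i(z+\tfrac13z^3),\ z^2\bigr),
\]
or the third column of $B$ is real and
\[
 M=\C\setminus\{0\},\qquad
 \Gamma=\bigl(-z-z^{-1},\ i(z-z^{-1}),\ 2\log z\bigr).
\]
\end{enumerate}
\end{corollary}

The surfaces in~(c) are deformations of Enneper's surface and of the
catenoid. They appear in Hoffman and Osserman's study~\cite{HO} of total
curvature $-4\pi$; the new statement is that the index characterizes them.

\begin{remark}[Dimension five]
Appending a complex curve to $F$ does not change $\KK$, so it does not change
the index. If $F_0$ is Enneper's surface and $h$ is any entire function, then
$(F_0,h):\C\to\R^3\times\C$ is a complete minimal immersion of index one. Its
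total curvature can be arbitrarily large or infinite, and for $h(z)=z$ it is
an entire graph.
\end{remark}

Parabolicity cannot be dropped from Theorem~\ref{thm:rank}, since small
pieces of any minimal surface are stable. Our argument does not cover
positive genus either, and we leave the following open.

\begin{question}
Is every complete oriented minimal surface of index one in $\R^4$ one of
those in Corollary~\ref{cor:four}?
\end{question}

The method also applies to nonorientable surfaces. In $\R^3$, complete ones
have index at least two, by Ros~\cite{Ros} and Chodosh--Maximo~\cite{CM}.
Toro Cardona, Granada-Palacio and Miranda~\cite{TGM} recently computed the
index when the branch values of the Gauss map lie on an equator, and in
particular showed that Meeks' M\"obius band~\cite{Meeks} has index two. In
$\R^n$ an upper bound was given by Medvedev and
Morozov~\cite[Theorem~B.1]{MM}. Consider a complete nonorientable minimal
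surface of finite total curvature whose orientable double cover
$\widehat M$ has genus zero. Then $\widehat M$ is a finitely punctured
sphere. We choose the coordinate so that the deck transformation is
$\tau(z)=-1/\bar z$ and $0,\infty$ are punctures, and we let $\Psi$ and $d$
refer to the lifted immersion.

\begin{theorem}\label{thm:nonorientable}
For such a surface in $\R^n$ there is a Hermitian matrix $(g_{jk})$ with
\begin{equation}\label{eq:G}
 \frac{\Psi(z)\cdot\overline{\Psi(w)}}{(1+z\bar w)^2}
 =\sum_{j,k=0}^{d-2}g_{jk}z^j\bar w^k,
\end{equation}
and the Morse index is the number of negative eigenvalues of $(g_{jk})$.
\end{theorem}

\begin{remark}[Meeks' band]
Here the Gauss map is $z^2(z+1)/(z-1)$. On the diagonal $w=z$, the left side
of~\eqref{eq:G} is a positive multiple of
$\bigl(1+|z|^4+(z+\bar z)(|z|^2-1)\bigr)^2$. The coefficient matrix of this
polynomial has leading principal minors $1,-2,-10,32,128$. It therefore has
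two negative eigenvalues, in agreement with~\cite[Theorem~A]{TGM}.
\end{remark}

We close the introduction with an outline of the proofs. We start from the
identity of Ejiri and Micallef~\cite{EM}, which writes the second variation
of area as the Dirichlet integral minus the squared failure of conformality.
Rather than choosing the tangential part of the variation so as to cancel the
second term, we leave it free. On a parabolic plane domain, the derivatives
$V_{\bar z}$ of the variation fields are dense in $L^2(\C,\C^n)$, and the
Beurling transform carries $V_{\bar z}$ isometrically to $V_z$. In
Section~\ref{sec:variation} this turns $Q$ into the form of an operator
$1-P-P'$, where $P$ and $P'$ are orthogonal projections. The index of such
an operator is the rank of $PP'$ (Section~\ref{sec:projections}), and in
Section~\ref{sec:proofs} we identify this rank with that of $\KK$.
Quasiconformal variations and the Beurling transform were used earlier to
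destabilize minimal surfaces in $\R^n$ by
Markovi\'c--Sagman--Smillie~\cite{MSS} and Markovi\'c--Sagman~\cite{MS},
whose method also underlies~\cite{ST}.

\section{Parabolic domains and holomorphic kernels}\label{sec:prelim}

All integrals below are taken with respect to Lebesgue measure. Let
$\HH=L^2(\C,\C^n)$, with inner product
$\langle f,g\rangle=\int f\cdot\bar g$. The Beurling transform $S$, acting on
each component, is a unitary operator on $\HH$. For
$V,f\in C_c^\infty(\C,\C^n)$ it satisfies
\begin{equation}\label{eq:Beurling}
 SV_{\bar z}=V_z,\qquad
 (Sf)(z)=-\frac1\pi\,\mathrm{p.v.}\!\int_\C\frac{f(w)}{(z-w)^2};
\end{equation}
see~\cite[Chapter~4]{AIM}. In particular,
$\|V_z\|^2=\|V_{\bar z}\|^2=\frac14\int|dV|^2$.

We use parabolicity in the following standard form. There are functions
$\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\le1$ and $\int|d\chi_j|^2\to0$,
such that $\chi_j=1$ on any given compact subset of $M$ for all large $j$.

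\begin{lemma}\label{lem:dense}
The set $\C\setminus M$ has measure zero, and
$\{V_{\bar z}:V\in C_c^\infty(M,\C^n)\}$ is dense in $\HH$.
\end{lemma}
\begin{proof}
Extend $\chi_j$ by zero and let $D\subset\C$ be a disc meeting $M$. By the
Poincar\'e inequality, the difference between $\chi_j$ and its mean on $D$
tends to zero in $L^2(D)$. Since $\chi_j=1$ on a fixed open subset of $D$ for
large $j$, it follows that $\chi_j\to1$ in $L^2(D)$. Each $\chi_j$ vanishes
on $D\setminus M$, so this set has measure zero.

For $V\in C_c^\infty(\C,\C^n)$ we now have
$(\chi_jV)_{\bar z}\to V_{\bar z}$ in $\HH$. A function orthogonal to all
these $V_{\bar z}$ is antiholomorphic on $\C$ and square integrable, hence
zero.
\end{proof}

The \emph{index} of a Hermitian form is the supremum of the dimensions of its
negative definite subspaces. The \emph{rank} of a bilinear or sesquilinear
pairing $\beta$ is the supremum of the sizes of the invertible matrices
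$(\beta(e_i,e_j'))$. For continuous forms on Hilbert spaces, neither number
changes on passing to dense subspaces, because negative definiteness and
invertibility of a finite matrix are open conditions.

\begin{lemma}\label{lem:kernel}
Let $\KK$ be a symmetric holomorphic function on $M\times M$, of rank $r$.
\begin{enumerate}
\item[(i)] For an integer $k\ge0$, one has $r\le k$ if and only if
$\KK(z,w)=\sum_{j=1}^kp_j(z)p_j(w)$ for some holomorphic functions $p_j$.
\item[(ii)] The pairing $(a,b)\mapsto\iint\KK(z,w)b(z)a(w)$ on
$C_c^\infty(M,\C)$ has rank $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that for linearly independent functions $u_1,\dots,u_k$ there are
points $z_1,\dots,z_k$ such that $(u_j(z_i))$ is invertible.

(i) Such a representation clearly gives $r\le k$. Conversely, suppose that
$r<\infty$, and let $u_1,\dots,u_r$ be a basis of the space $U$ spanned by the
$\KK(\,\cdot\,,w)$. Write $\KK(z,w)=\sum_ju_j(z)v_j(w)$. Evaluating at points
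$z_i$ as above shows that each $v_j$ is a linear combination of the functions
$\KK(z_i,\,\cdot\,)$, which lie in $U$ by symmetry. Hence
$\KK(z,w)=\sum m_{jl}u_j(z)u_l(w)$ with $(m_{jl})$ symmetric. Every complex
symmetric $r\times r$ matrix has the form $C^TC$ with $C$ of size $r\times r$,
and this gives a representation with $r$ terms.

(ii) By (i) the pairing has rank at most $r$. For any finite $k\le r$ there
are points $z_i,w_j$ such that the $k\times k$ matrix $(\KK(z_i,w_j))$ is
invertible. It remains invertible when the point evaluations are replaced by
sufficiently concentrated bump functions of integral one.
\end{proof}

\section{The second variation as a pair of projections}\label{sec:variation}

Let $L_z=\C\,\Phi(z)$, so that the complexified tangent plane is the
orthogonal sum $L_z\oplus\overline{L_z}$. The formulas
\[
 Pf=\frac{f\cdot\overline\Phi}{|\Phi|^2}\,\Phi,\qquad
 \overline Pf=\frac{f\cdot\Phi}{|\Phi|^2}\,\overline\Phi
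\]
make sense almost everywhere on $\C$ by Lemma~\ref{lem:dense}. They define
the orthogonal projections of $\HH$ onto the square integrable sections of $L$
and of $\overline L$. Since $S$ is unitary, $S^*\overline PS$ is also an
orthogonal projection. We set
\begin{equation}\label{eq:T}
 P'=S^*\overline PS,\qquad T=1-P-P'.
\end{equation}

Extend $Q$ to complex normal fields as a Hermitian form; this does not change
its index. For real fields, the first equality below is the Euclidean case of
\cite[Theorem~2.1 and (2.27)]{EM}. We include a short derivation.

\begin{proposition}\label{prop:identity}
For every $V\in C_c^\infty(M,\C^n)$,
\begin{equation}\label{eq:identity}
 Q(V^\perp)
 =4\bigl(\|V_{\bar z}\|^2-\|PV_{\bar z}\|^2-\|\overline PV_z\|^2\bigr)
 =4\langle TV_{\bar z},V_{\bar z}\rangle .
\end{equation}
Consequently, $I$ is the index of the form $\langle Tf,f\rangle$ on $\HH$.
\end{proposition}
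\begin{proof}
The area element of a map $X:M\to\R^n$ is
$2\sqrt{|X_z|^4-|X_z\cdot X_z|^2}\,dx\,dy$. Let $V$ be real and take
$X=F+tV$. Then $X_z\cdot X_z=2t\,\Phi\cdot V_z+O(t^2)$, so the area density is
\[
 2|\Phi+tV_z|^2-4t^2\,\frac{|\Phi\cdot V_z|^2}{|\Phi|^2}+O(t^3).
\]
At a minimal immersion the second variation depends only on the normal part of
the velocity. Therefore
\[
 Q(V^\perp)=4\|V_z\|^2-8\|\overline PV_z\|^2 .
\]
For real $V$ we have $\overline{V_z}=V_{\bar z}$ and hence
$\|\overline PV_z\|=\|PV_{\bar z}\|$. This gives the first equality in
\eqref{eq:identity} for real fields.

The middle expression in~\eqref{eq:identity} is a Hermitian form in $V$. It is
invariant under $V\mapsto\overline V$, which preserves its first term and
exchanges the other two. A Hermitian form with this invariance is determined
by its values on real fields, so the first equality holds for all $V$. The
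second equality follows from $V_z=SV_{\bar z}$.

Finally, $V\mapsto V^\perp$ maps onto the compactly supported normal fields, so
the form $V\mapsto Q(V^\perp)$ has index $I$. The last assertion now follows
from Lemma~\ref{lem:dense}.
\end{proof}

\section{The index of a pair of projections}\label{sec:projections}

The next two lemmas belong to the classical theory of two subspaces of a
Hilbert space; see Halmos~\cite{Halmos}. We prove them directly, with no
finiteness assumption.

\begin{lemma}\label{lem:two}
Let $P,P'$ be orthogonal projections on a Hilbert space and let $T=1-P-P'$.
Let $r=\rank PP'$, which is also the rank of the inner product as a pairing
between $\ran P$ and $\ran P'$. Then the form $\langle Tf,f\rangle$ has index
$r$, and
\begin{equation}\label{eq:kerT}
 \ker T=(\ran P\cap\ker P')\oplus(\ran P'\cap\ker P).
\end{equation}
\end{lemma}
\begin{proof}
If $PP'f=0$, then $Pf=P(f-P'f)$, so
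\[
 \|Pf\|^2\le\|f-P'f\|^2=\|f\|^2-\|P'f\|^2 .
\]
Thus the form is nonnegative on $\ker PP'$, and its index is at most $r$.

Let $k\le r$ be finite. Choose $k$-dimensional subspaces of $\ran P$ and
$\ran P'$ between which the inner product is nondegenerate. By the singular
value decomposition they have orthonormal bases $(e_j)$ and $(e_j')$ with
$\langle e_i,e_j'\rangle=\sigma_j\delta_{ij}$ and $\sigma_j>0$. Given a unit
vector $\lambda\in\C^k$, put
\[
 e=\sum_j\lambda_je_j,\qquad e'=\sum_j\lambda_je_j',\qquad f=e+e',\qquad
 \sigma=\sum_j\sigma_j|\lambda_j|^2>0 .
\]
Then $\|f\|^2=2(1+\sigma)$ and $\|Pf\|\ge\langle f,e\rangle=1+\sigma$.
Likewise $\|P'f\|\ge1+\sigma$. Hence
\[
 \langle Tf,f\rangle\le2(1+\sigma)-2(1+\sigma)^2<0,
\]
and the index is at least $k$.

If $Tf=0$, then $f=Pf+P'f$. Applying $P$ and $P'$ gives $PP'f=0$ and $P'Pf=0$,
so $f$ lies in the right side of~\eqref{eq:kerT}. The opposite inclusion is
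immediate.
\end{proof}

\begin{lemma}\label{lem:involution}
Let $P$ be an orthogonal projection and $R$ a unitary involution on a Hilbert
space. The index of $\|f\|^2-2\|Pf\|^2$ on $\ker(R-1)$ equals the index of
$-\langle Re,e\rangle$ on $\ran P$.
\end{lemma}
\begin{proof}
Let $\Pi=\frac12(1+R)$ be the orthogonal projection onto $\ker(R-1)$. Then
$-\langle Re,e\rangle=\|e\|^2-2\|\Pi e\|^2$. Suppose that $f\in\ran\Pi$ and
$\|f\|^2<2\|Pf\|^2$. The vector $e=Pf$ is nonzero and satisfies
\[
 \|\Pi e\|\,\|f\|\ge\langle e,f\rangle=\|e\|^2,
 \qquad\text{so}\qquad
 \|\Pi e\|^2\ge\frac{\|e\|^4}{\|f\|^2}>\frac12\|e\|^2 .
\]
Thus $P$ maps each negative definite subspace for the first form injectively
to a negative definite subspace for the second. Exchanging the roles of $P$ and
$\Pi$ gives the reverse inequality.
\end{proof}

\section{Proofs of the index formulas and of the classification}\label{sec:proofs}

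\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Proposition~\ref{prop:identity} and Lemma~\ref{lem:two}, $I$ is the rank of
the inner product between $\ran P$ and $\ran P'=S^*\ran\overline P$. As $a$ and
$b$ range over $C_c^\infty(M,\C)$, the fields $a\Phi$ are dense in $\ran P$ and
the fields $S^*\overline{b\Phi}$ are dense in $\ran P'$. By~\eqref{eq:Beurling},
\[
 \bigl\langle a\Phi,S^*\overline{b\Phi}\bigr\rangle
 =\int b\,\Phi\cdot S(a\Phi)
 =-\frac1\pi\iint\frac{\Phi(z)\cdot\Phi(w)}{(z-w)^2}\,b(z)a(w).
\]
No principal value is needed in the last integral, because $\KK$ is
holomorphic across the diagonal. Lemma~\ref{lem:kernel}(ii) now
gives~\eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Write $\Phi=\varphi\Psi$. Dividing $\KK$ by $\varphi(z)\varphi(w)$ does not
change its rank. The quotient is a polynomial of degree at most $d-2$ in each
variable, and its rank is that of its coefficient matrix. This proves the first
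assertion and the bound $I\le d-1$.

For the nullity we work on the Riemann sphere $\widehat\C$. There $L$ extends
to a holomorphic line subbundle of degree $-d$ of the trivial bundle. Let
$\mathcal W=W^{1,2}(\widehat\C,\C^n)$. The space $C_c^\infty(M,\C^n)$ is dense
in $\mathcal W$, so~\eqref{eq:identity} holds on $\mathcal W$ by continuity.
The map $D:\mathcal W\to\HH$, $DV=V_{\bar z}$, satisfies
$\|DV\|^2=\frac14\int|dV|^2$. Its kernel therefore consists of the constants,
and its range is closed. By Lemma~\ref{lem:dense}, $D$ is onto. Polarizing
\eqref{eq:identity} and using elliptic regularity, we see that $V^\perp$ is a
smooth Jacobi field exactly when $DV\in\ker T$. Thus
\begin{equation}\label{eq:N}
 N=\dim_\C\bigl(D^{-1}(\ker T)/\mathcal T\bigr),
 \qquad \mathcal T=W^{1,2}(L)\oplus W^{1,2}(\overline L),
\end{equation}
where $\mathcal T$ is the space of tangential fields.

The space $D\,W^{1,2}(L)$ lies in $\ran P$. By Dolbeault's theorem its
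codimension there is $\dim H^1(\widehat\C,\mathcal O(-d))=d-1$. It also lies in
$\ker T$, hence in $\ran P\cap\ker P'$. The latter space has codimension
$\rank P'P=I$ in $\ran P$. So $D\,W^{1,2}(L)$ has codimension $d-1-I$ in the
first summand of~\eqref{eq:kerT}.

By complex conjugation, the derivatives $V_z$ of the fields
$V\in W^{1,2}(\overline L)$ form a subspace of codimension $d-1$ in
$\ran\overline P$. Since $DV=S^*V_z$, the same argument shows that
$D\,W^{1,2}(\overline L)$ has codimension $d-1-I$ in the second summand. Hence
$\dim(\ker T/D\mathcal T)=2(d-1-I)$.

No nonzero constant vector belongs to $\mathcal T$. Otherwise its real or
imaginary part would be a nonzero constant tangent field. This field would lie
in the kernel of every shape operator, and minimality would force the surface
to be planar, contrary to $d>0$. Now~\eqref{eq:N} gives $N=n+2(d-1-I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
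A direct computation gives
\begin{equation}\label{eq:conic}
 c(z)\cdot c(w)=-2(z-w)^2 .
\end{equation}
The values of $(\Phi,p_1c,\dots,p_kc)$ therefore span an isotropic subspace
exactly when $\KK(z,w)=2\sum_jp_j(z)p_j(w)$. Part~(i) follows from
Theorem~\ref{thm:rank} and Lemma~\ref{lem:kernel}(i).

For (ii), let $W\subset\C^n$ be the span of $\Phi(M)$ and set
\[
 Z=\{u\in W:u\cdot v=0\text{ for all }v\in W\}.
\]
The space $Z$ is isotropic, so $Z$ and $\overline Z$ are orthogonal for the
Hermitian product. Hence $Z\oplus\overline Z=E_1\otimes\C$ for a real subspace
$E_1$, and $Z$ is the $i$-eigenspace of an orthogonal complex structure on
$E_1$. Let $E_0=E_1^\perp$. The vectors whose bilinear product with $Z$
vanishes form the space $Z\oplus(E_0\otimes\C)$. This space contains $W$, and
$W$ contains $Z$, so
\[
 W=Z\oplus W_0,\qquad W_0=W\cap(E_0\otimes\C).
\]
The bilinear product is nondegenerate on $W_0\cong W/Z$.

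It follows that $\partial_zF_1$ takes values in $Z$, which means that $F_1$ is
holomorphic. Also, the values of $\Phi_0=\partial_zF_0$ span $W_0$, and
\begin{equation}\label{eq:reduced}
 \Phi_0(z)\cdot\Phi_0(w)=\Phi(z)\cdot\Phi(w)=(z^2-2zw+w^2)\,\KK(z,w).
\end{equation}
By nondegeneracy, the kernel on the left has rank $\dim W_0$. The kernel on the
right has rank at most $3\rank\KK=3I$. The differential of $F_0$ takes values in
the real points of $W_0+\overline{W_0}$, which form a space of dimension at most
$6I$. This proves~(ii).

If $F$ has the form described in~(iii), then~\eqref{eq:conic} gives
$\KK(z,w)=-2p(z)p(w)$, so $I=1$. Conversely, let $I=1$. By
Lemma~\ref{lem:kernel}(i) we have $\KK(z,w)=-2p(z)p(w)$ with $p\not\equiv0$, and
\eqref{eq:reduced} becomes
\begin{equation}\label{eq:gram}
 \Phi_0(z)\cdot\Phi_0(w)=(pc)(z)\cdot(pc)(w).
\end{equation}
The values of $pc$ span $\C^3$, those of $\Phi_0$ span $W_0$, and the bilinear
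product is nondegenerate on both spaces. By~\eqref{eq:gram}, a finite sum
$\sum_j\lambda_j(pc)(z_j)$ therefore vanishes if and only if
$\sum_j\lambda_j\Phi_0(z_j)$ does. Hence there is a linear map $A:\C^3\to W_0$
with $\Phi_0=p\,Ac$. Using~\eqref{eq:gram} once more, we get $A^TA=\Id$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Assume (a) and apply Theorem~\ref{thm:structure}(iii). The space $E_0$ has
dimension at least three and $E_1$ has even dimension, so $E_1=0$ and
$\Phi=p\,Ac$. The Gauss map is thus rational of degree two, and the total
curvature is finite. By the theorem of Chern and Osserman recalled in
Section~\ref{sec:intro}, $M$ is a finitely punctured sphere and $\Phi\,dz$ has a
pole of order at least two at each puncture.

Now $\Phi\,dz$ is a meromorphic section, without zeros, of the tensor product of
$L$ with the canonical bundle. This line bundle has degree $-4$. So there is
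either one pole of order four or two poles of order two. Move them to $\infty$,
or to $0$ and $\infty$, and apply Theorem~\ref{thm:structure}(iii) in the new
coordinate. Then $p$ is a nonzero constant in the first case, and a nonzero
constant times $z^{-2}$ in the second. Integration gives the formulas in~(c). In
the second case $F$ is single valued exactly when the third column of $B$ is
real.

Assume (c). Then $\Psi=Bc$ has degree two, so the total curvature is $-4\pi$. By
\eqref{eq:conic} we have $\KK\not\equiv0$, whereas $\KK$ vanishes for a
holomorphic map. This gives~(b).

Finally, assume (b). Corollary~\ref{cor:finite} gives $I\le1$. If $I=0$, then
$F_0$ is constant by Theorem~\ref{thm:structure}(ii). Since the surface is not
planar, $E_1=\R^4$ and $F$ is holomorphic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonorientable}]
Let $\widehat F$ be the lifted immersion, and define $\Phi$, $L$, $P$, $P'$ and
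$T$ from it. Differentiating $\widehat F\circ\tau=\widehat F$ with respect to
$\bar z$ gives $\bar z^{-2}\Phi(\tau(z))=\overline{\Phi(z)}$. Hence
\begin{equation}\label{eq:real}
 L_{\tau(z)}=\overline{L_z}.
\end{equation}
In particular $\overline{\Psi(w)}$ is proportional to $\Psi(\tau(w))$ for
$w\ne0$. The polynomial $\Psi(z)\cdot\overline{\Psi(w)}$ in $z$ and $\bar w$
therefore vanishes to second order along $1+z\bar w=0$. This
proves~\eqref{eq:G}. The matrix $(g_{jk})$ is Hermitian because exchanging $z$
and $w$ conjugates the left side.

Variation fields on the nonorientable surface are the fields $V$ on
$\widehat M$ with $V\circ\tau=V$, and passing to the cover doubles $Q$. Define an
isometry $R$ of $\HH$ by
\[
 (Rf)(z)=\bar z^{-2}(Sf)(\tau(z)).
\]
For $V\in C_c^\infty(\widehat M,\C^n)$ the chain rule gives
$RV_{\bar z}=(V\circ\tau)_{\bar z}$. By Lemma~\ref{lem:dense}, $R$ is a unitary
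involution. Averaging $V$ with $V\circ\tau$ shows that the derivatives
$V_{\bar z}$ of the invariant fields are dense in $\ker(R-1)$. By
\eqref{eq:identity}, the Morse index is therefore the index of
$\langle Tf,f\rangle$ on $\ker(R-1)$.

Equation~\eqref{eq:real} gives
\[
 (PRf)(z)=\bar z^{-2}(\overline PSf)(\tau(z))=(RP'f)(z).
\]
So if $Rf=f$, then $\|P'f\|=\|Pf\|$ and
$\langle Tf,f\rangle=\|f\|^2-2\|Pf\|^2$. By Lemma~\ref{lem:involution}, the
Morse index equals the index of $-\langle Re,e\rangle$ on $\ran P$.

We compute this form on the dense subspace of fields $e=a\Psi$, where
$a\in C_c^\infty(\widehat M,\C)$. Since
$\bar z^2(\tau(z)-w)^2=(1+w\bar z)^2$, equations~\eqref{eq:Beurling}
and~\eqref{eq:G} give
\[
 -\langle Re,e\rangle
 =\frac1\pi\iint\frac{\Psi(w)\cdot\overline{\Psi(z)}}{(1+w\bar z)^2}\,
   a(w)\overline{a(z)}
 =\frac1\pi\sum_{j,k=0}^{d-2}g_{jk}\,\mu_j\overline{\mu_k},
 \qquad \mu_j=\int a(w)\,w^j .
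\]
The monomials are linearly independent, so the map
$a\mapsto(\mu_0,\dots,\mu_{d-2})$ is onto $\C^{d-1}$. The index of the form is
thus the number of negative eigenvalues of $(g_{jk})$.
\end{proof}

\end{document}
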